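\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\btw}{\mbox{SLRD}_{btw}}
\newcommand{\sk}{\mathit{skew}}
\newcommand{\nil}{\mathit{nil}}
\newcommand{\nul}{\mathit{null}}
\newcommand{\fst}{\mathit{first}}
\newcommand{\lst}{\mathit{last}}
\newcommand{\rec}{\mathit{rec}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\pf}[1]{\medskip\noindent{\bf Proof of #1:}}

\begin{document}
\title{Entailment in Separation Logic with Unconnected Recursive Definitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Entailment between Separation Logic formulae with recursive definitions is undecidable in general. Iosif, Rogalewicz and Simacek proved it decidable for progressing, connected and established definitions, by a translation into Monadic Second Order Logic (MSO). Later extensions still require a connected consequent. We replace progress and connectivity by a bound on the \emph{skew}, which measures how differently two unfoldings can divide the same heap. Given such a bound, entailment from an arbitrary antecedent to an established consequent is decidable in 2EXPSPACE. The original conditions bound the skew linearly. So does the combination of a connected antecedent with any unambiguous established consequent, MSO-definable or not, and this case is in EXPSPACE. None of its three hypotheses can be omitted, and two unfoldings per model already lead to undecidability. The decision procedure counts unfoldings instead of complementing the consequent.
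\end{abstract}

\section{Introduction}

Separation Logic \cite{Rey} is an assertion language for programs that allocate memory cells and link them by pointers. Its separating conjunction splits a heap into disjoint parts, so that a piece of code can be verified against the part it touches. Verification tools based on this logic reduce the correctness of a program to entailments $\varphi\models\psi$ between an antecedent $\varphi$ and a consequent $\psi$.

Data structures of unbounded size are described by recursive definitions, for instance:
\[\begin{array}{rcl}
ls(x,y) &::=& x\mapsto(y) \;\mid\; \exists z.\ x\mapsto(z) * ls(z,y)\\
expr(x,y) &::=& x\mapsto(y) \;\mid\; \exists z,t.\ x\mapsto(z,\nil) * expr(z,t) * expr(t,y)
\end{array}\]
The first predicate is a list segment. The second is an expression stored in a list in prefix notation, where cells with one field are operands and cells with two fields are binary operators.

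Entailment in Separation Logic with Recursive Definitions (SLRD) is undecidable \cite{AGHKO,IRV}. Iosif, Rogalewicz and Simacek \cite{IRS} proved it decidable in the fragment $\btw$, defined by three restrictions. Each rule allocates one cell (\emph{progress}), this cell points to the cells allocated by the recursive calls (\emph{connectivity}), and existential variables are eventually allocated (\emph{establishment}). The fragment contains $ls$ but not $expr$, whose second operand starts at a location $t$ to which the current cell has no pointer. Rewriting the rules cannot help: the models of $expr$ spell a non-regular language, whereas $\btw$ translates into MSO.

This paper extends the theorem of \cite{IRS} beyond MSO. Call an unfolding of a formula, together with the values of its variables, a \emph{parse}. An entailment has \emph{skew} at most $c$ if every subheap that occurs in a parse of $\psi$ is a symmetric difference of at most $c$ subheaps of any other parse of the same heap, by $\varphi$ or by $\psi$. We prove the following.
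\begin{enumerate}
\item For arbitrary $\varphi$ and established $\psi$, entailment is in 2EXPSPACE, given a bound on the skew (Theorem~\ref{main}). Entailments in $\btw$ have linear skew, so the theorem of \cite{IRS} is a special case.
\item For progressing and connected $\varphi$, and \emph{every} established unambiguous $\psi$, entailment is in EXPSPACE (Corollary~\ref{cor}). This covers $expr$ and, more generally, all established definitions that pass a syntactic determinism test.
\item The second result becomes undecidable if $\psi$ may have two parses per model, if $\psi$ need not be established, or if $\varphi$ need not be connected (Theorem~\ref{undec}).
\end{enumerate}
The proof has two ingredients. First, the parses of $\varphi$ whose heap satisfies $\psi$ are put in bijection with the trees accepted by an automaton. These trees have the shape of a canonically chosen parse of $\psi$. Second, we count them and compare the result with the number of all parses of $\varphi$, using real arithmetic.

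\subsubsection{Related Work}
Satisfiability in SLRD is EXPTIME-complete without restrictions \cite{BFNG}. Entailment in $\btw$ is 2EXPTIME-complete \cite{MPZ,EIPhard}, and the upper bound extends to guarded Boolean connectives \cite{MPZ}. Echenim, Iosif and Peltier showed that establishment cannot simply be dropped \cite{EIPundec}, and relaxed it in their restricted and safe classes \cite{EIPcsl,EIPsafe}. These classes reduce to $\btw$. They keep a form of connectivity on the right, and are incomparable with ours, since they admit some consequents that are not established. For unconnected consequents, \cite[Theorem~6]{EIPsafe} proves undecidability. Related work on relational structures and graph grammars \cite{BuIZ,BoIZ} also stays within MSO or its counting extension. We know of no earlier decidable class of SLRD entailments, without arithmetic, whose consequents go beyond MSO.

Counting is the classical way to compare a regular word language with an unambiguous context-free one \cite{Sem,SS}. Clemente \cite{Cle} allows a nondeterministic automaton on the left by recording its runs, and obtains a PSPACE bound from the existential theory of the reals; see \cite{BCNSW} for a sharper bound. We use both of his ideas. Our contribution is to make counting work for heaps, where the two sides decompose a model along unrelated trees and the consequent may be unboundedly ambiguous. The observation that a small boundary cuts a connected unfolding in few places underlies \cite{MPZ,EIPcsl}; we apply it with the two sides exchanged. Our tree encoding is a variant of the usual terms for graphs of bounded tree width \cite{CE}, and our determinism test is modelled on \cite{BGKR}.

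\section{Preliminaries}

\subsubsection{Stores, Heaps and States.}
Let $Loc$ be a countably infinite set of locations, containing $\nul$, and let $PVar$ be a finite set of pointer variables, containing $\nil$. A \emph{state} $\langle s,h\rangle$ consists of a store $s:PVar\to Loc$ with $s(\nil)=\nul$ and a heap $h$, which is a finite partial map from $Loc\setminus\{\nul\}$ to non-empty tuples of locations. We call $\ell\mapsto h(\ell)$ a \emph{cell} with \emph{address} $\ell$. A location is \emph{dangling} if it occurs in a cell but is not an address.

\subsubsection{Trees and Automata.}
Trees are finite and ordered, and the subtree of a node includes that node. In a \emph{binary} tree every inner node has exactly two children. Tree automata read binary trees bottom-up. Their size counts states, letters and transitions.

\subsection{Syntax and Semantics of Separation Logic}

\subsubsection{Recursive Definitions.}
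Each predicate is defined by finitely many \emph{rules}
\[P(\mathbf x)\ ::=\ \exists\mathbf z.\ \alpha_1*\dots*\alpha_m\wedge\Pi\qquad(m\ge0).\]
Each $\alpha_i$ is a points-to atom $a\mapsto(b_1,\dots,b_n)$ or a predicate atom, $\Pi$ is a conjunction of equalities and disequalities, and all terms belong to $\mathbf x\cup\mathbf z\cup PVar$. A \emph{formula} is treated as the only rule of a nullary predicate that is never called. Its variables $\mathbf z$ are the \emph{top-level} variables. We write $N$ for the total size of an entailment, including its definitions and $PVar$.

\subsubsection{Parses.}
An \emph{unfolding tree} of a formula has rule nodes and cell nodes. Its root is labelled by the formula, and a rule node has one child for each of its atoms. The child for a predicate atom is labelled by a rule of that predicate. The child for $a\mapsto(b_1,\dots,b_n)$ is a \emph{cell node}: a leaf with parameters $x_0,\dots,x_n$, of which $x_0$ is called \emph{allocated}.

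Every node has its own copy of its variables, while pointer variables are shared. The \emph{equalities of the tree} are those of its rules, together with those that bind the parameters of each child to the arguments of the corresponding atom. They partition the variables into \emph{classes}. A class is \emph{loose} if it contains neither an allocated variable nor a pointer variable.

\begin{definition}
A \emph{parse} of $\langle s,h\rangle$ by $\varphi$ is an unfolding tree of $\varphi$ with an assignment of locations to its variables. The assignment extends $s$, satisfies all equalities and disequalities of the tree, and makes the cell nodes carry the cells of $h$, each exactly once. A state is a \emph{model} of $\varphi$ if it has a parse by $\varphi$.
\end{definition}
This is the semantics of \cite{IRS}, with the valuation made explicit. The \emph{atom} of a node in a parse is its cell, or its predicate applied to the values of its parameters. Its \emph{footprint} is the set of addresses of the cell nodes in its subtree. We write $\varphi\models\psi$ if every model of $\varphi$ is a model of $\psi$.

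\begin{definition}\label{conds}
A formula is:
\begin{itemize}
\item \emph{connected} if each rule below the top level has exactly one points-to atom and, whenever a non-root rule node of a parse has a rule node as a child, the cell of the parent points to the address of the cell of the child;
\item \emph{established} if, in each parse, every loose class contains a top-level variable;
\item \emph{unambiguous} if no state has two parses by it.
\end{itemize}
\end{definition}
Thus ``connected'' includes progress. The syntactic restrictions of \cite{IRS} imply that every $\btw$ formula is connected and established.

For a finite set $K\supseteq img(s)$ of locations, a tree labelled by atoms is \emph{$K$-tight} if every $\ell\notin K$ that occurs in its atoms satisfies:
\begin{description}
\item[(T1)] $\ell$ is the address of one of its cells;
\item[(T2)] if $\ell$ occurs both inside and outside the subtree of a node $p$, then it occurs in the atom of $p$.
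\end{description}

\begin{lemma}\label{tight}
A parse is $K$-tight whenever $K$ contains $img(s)$ and the values of its loose classes.
\end{lemma}
Proofs that are not given in the text appear in the appendices.

\section{A Decidable Class of Entailments}

We define the hypothesis of the main theorem, and then give conditions that guarantee it.

\begin{definition}
For two parses $\tau,\rho$ of the same state, $\sk(\tau,\rho)$ is the least $c$ such that every footprint of $\tau$ is a symmetric difference of at most $c$ footprints of $\rho$. An entailment $\varphi\models\psi$ has \emph{skew at most $c$} if $\sk(\tau,\rho)\le c$ for every common model of $\varphi$ and $\psi$, every parse $\tau$ of it by $\psi$, and every parse $\rho$ of it by $\varphi$ or by $\psi$.
\end{definition}

\paragraph{Example.}
Let $\tau$ parse a list by $expr$, and let $\sigma$ parse it cell by cell from the front. Each footprint of $\tau$ is an interval, hence a symmetric difference of at most two suffixes. So $\sk(\tau,\sigma)\le2$. In the opposite direction there is no bound. If the list consists of $k$ operators followed by $k+1$ operands, at least $k$ footprints of $\tau$ are needed to express the suffix of operands. \qed

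\begin{lemma}\label{conn}
If $\tau$ is a parse by an established formula and $\rho$ is a parse of the same state by a connected formula, then $\sk(\tau,\rho)\le3N$.
\end{lemma}
Since $\sk(\tau,\tau)\le1$, an entailment has skew at most $3N$ whenever $\varphi$ is connected and $\psi$ is established and either connected or unambiguous.

Unambiguity can be ensured syntactically. Designate some parameters of each predicate as \emph{inputs}, and read the atoms of each rule from left to right. Inputs and pointer variables are \emph{known} from the start, the arguments of an atom are known after it, and the equalities of $\Pi$ propagate known variables. The \emph{guard} of a rule consists of $\Pi$ and, if it is a points-to atom, of $\alpha_1$. It \emph{holds} in a state, for given input values, if some values of the other variables make $\Pi$ true and put that cell in the heap.

\begin{definition}
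A formula is \emph{deterministic} if, for some choice of inputs:
\begin{enumerate}
\item in every rule, including the top-level one, the address of each points-to atom and the inputs of each predicate atom are known before that atom, and all variables are known at the end;
\item the guards of two different rules of a predicate never hold in the same state for the same input values.
\end{enumerate}
\end{definition}
The second condition is decidable, as it concerns only equalities between the fields of two cells and finitely many variables.

\begin{lemma}\label{det}
Every deterministic formula is unambiguous.
\end{lemma}

\paragraph{Example.}
With input $x$, the formula $expr(u,\nil)$ is deterministic and established. So is the non-MSO example that motivates progress in \cite[Sect.~3.1]{IRS}, once its recursive call is written second.

Bounded skew also allows mixtures. Let $Q$ be any $\btw$ predicate, however ambiguous, and let $\psi\equiv\exists y.\ expr(u,y)*Q(y)$. Two parses by $\psi$ agree on the expression, and Lemma~\ref{conn} applies to the rest of the heap. Hence $\varphi\models\psi$ has skew at most $3N$ for every connected $\varphi$. \qed

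\section{From Entailments to Counting}

In this section $\varphi$ is arbitrary, $\psi$ is established, and $c\ge1$ bounds the skew.

\subsection{Skeletons}

We first give $\psi$ its own copy of the definitions, and pass its top-level variables to every predicate of that copy as extra parameters. We then split each rule with more than two atoms into a chain of rules with two atoms, through new predicates that receive all its variables.

Parses before and after these changes correspond one to one, and establishment and unambiguity are preserved. Old footprints remain footprints, and each new one is a disjoint union of at most $N$ old ones. So the size grows polynomially and the skew by a factor of at most $N$. From now on, $N$ and $c$ denote the new values.

Up to permutations of $Loc$ fixing $\nul$, there are exponentially many stores. Fix one of them, $s$. Let $K=K_0\uplus K_1\uplus K_2$, where $K_0=img(s)$, and $K_1,K_2$ are sets of $2N+1$ and $N$ further locations. The elements of $D=Loc\setminus K$ are called \emph{names}, and a \emph{renaming} is a permutation of $D$. From now on ``tight'' means $K$-tight. A tight tree is \emph{standard} if its atoms avoid $K_2$.

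\begin{lemma}\label{pool}
The following hold for states with store $s$.
\begin{enumerate}
\item If some model of $\varphi$ violates $\psi$, then some model with a standard parse by $\varphi$ violates $\psi$.
\item If the heap of a model of $\psi$ avoids $K_2$ and has all its dangling locations in $K$, then this model has a tight parse by $\psi$.
\end{enumerate}
\end{lemma}

The \emph{skeleton} of a parse with a non-empty heap keeps only the cell nodes and the nodes that have two children with non-empty footprints, each labelled by its atom. It is a binary tree with the same non-empty footprints as the parse. It is tight, or standard, if the parse is.

Skeletons have a local description. A \emph{rule instance} gives the variables of a rule values that satisfy $\Pi$. An atom is \emph{nullable} if rule instances rewrite it to the empty heap. Write $A\leadsto B$ if a rule instance rewrites $A$ to $B$, possibly accompanied by a nullable atom. The triple $(A,B,C)$ is \emph{admissible} if an instance rewrites $A$ to $B'*C'$ with $B'\leadsto^*B$ and $C'\leadsto^*C$. An atom $A$ is \emph{initial} if $A_0\leadsto^*A$, where $A_0$ is the nullary atom of the formula.

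\begin{lemma}\label{skel}
A binary tree labelled by atoms is a skeleton of a formula if and only if its root is initial, every inner node forms an admissible triple with its children, and its leaves are cells with distinct non-null addresses. Nullable, initial and admissible atoms or triples can be tabulated, up to renaming, in time $2^{\poly(N)}$.
\end{lemma}

We give every cell of a heap a distinct name: its address if this is in $D$, and an otherwise unused name if the address is in $K$. Heaps and skeletons are always named in this way below, and footprints are viewed as sets of names.

Let $a_n$ be the number of standard skeletons of $\varphi$ with $n$ leaves, up to renaming. Let $b_n\le a_n$ be the number of those whose heap satisfies $\psi$. By Lemma~\ref{pool}(1), the entailment holds for the store $s$ if and only if
\begin{equation}\label{crit}
\mbox{it holds on the empty heap, and } a_n=b_n \mbox{ for all } n\ge1 .
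\end{equation}
We now build tree automata whose accepted trees are counted by $a_n$ and $b_n$.

\subsection{Ledgers}

Let $\Gamma$ be a finite alphabet. A \emph{ledger} is a binary tree labelled by words over $\Gamma\cup D$. Each label consists of a name, its \emph{head}, followed by a list of facts of two kinds:
\begin{itemize}
\item \emph{equations} $g=w$ or $g(d)=w$, with $g\in\Gamma$, $d\in D$ and $w$ a word, whose left-hand side is called the \emph{key};
\item \emph{edges} $d\to_g d'$, with $g\in\Gamma$ and $d,d'\in D$.
\end{itemize}
A ledger is \emph{consistent} if:
\begin{description}
\item[(C1)] every name that occurs in it is the head of exactly one leaf;
\item[(C2)] equations with the same key have the same right-hand side;
\item[(C3)] for each $g$, the $g$-edges form an acyclic graph.
\end{description}
The \emph{interface} of a node is the set of names that occur both inside and outside its subtree. A ledger has \emph{width} at most $W$ if all its labels and interfaces have size at most $W$. An \emph{extension} of a ledger is obtained by appending facts to its labels.

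A \emph{local test} is a condition imposed on the label of every leaf, and on the labels of every inner node and its two children. It must be invariant under renaming and decidable in time $2^{\poly(W)}$.

\begin{lemma}\label{aut}
Let $W\ge|\Gamma|$. The ledgers of width at most $W$, up to renaming, have an injective encoding by trees of the same shape over a finite alphabet. For each local test $\theta$, one can build in time $2^{\poly(W)}$:
\begin{enumerate}
\item a deterministic automaton accepting exactly the codes of the consistent ledgers that pass $\theta$;
\item a nondeterministic automaton that accepts the code of a consistent ledger if and only if this ledger has a consistent extension of width at most $W$ that passes $\theta$.
\end{enumerate}
\end{lemma}

\subsection{Describing Skeletons by Facts}

We distribute the description of a skeleton over the cells of its heap, so that it can be read along the tree of another skeleton.

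Let $\rho$ be a tight skeleton. Add a node $\top$ with an empty atom, whose right child is the root and which has no left child. For $v\ne\top$, let $\fst(v)$ and $\lst(v)$ be the names of the leftmost and rightmost leaves of its subtree. We denote the leaf named $d$ by $\langle d,0\rangle$, and any other node by $\langle\fst(v_1),1\rangle$, where $v_1$ is its right child. Every name $d$ of the heap thus \emph{owns} exactly two nodes, $\langle d,0\rangle$ and $\langle d,1\rangle$. A key $g(\langle d,i\rangle)$ abbreviates $g^i(d)$.

If $v$ is the child of $u$ on side $i\in\{0,1\}$, the \emph{entry} of $v$ consists of the equations
\[node(v)=(\mbox{atom of }v,\ \fst(v),\ \lst(v),\ u,\ i),\qquad child_i(u)=v .\]
A node \emph{introduces} a name that occurs in the atom of one of its children but not in its own. The \emph{card} of a node $u$ lists, in a fixed order:
\begin{itemize}
\item the entry of $u$, unless $u=\top$, and the entries of its children;
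\item $intro(d)=u$, for each name $d$ that $u$ introduces, in order of first occurrence;
\item $at_k=d$ and $intro(d)=\bot$, if $u=\langle d,0\rangle$ has its address $k$ in $K$;
\item if $u=\langle d,1\rangle$ has children $v_0,v_1$, the edge $\lst(v_0)\to_{next}\fst(v_1)$, and an edge $d\to_{down}d'$ for each child of the form $\langle d',1\rangle$;
\item $top=d$, $node(u)=\bot$ and $child_0(u)=\bot$, if $u=\top=\langle d,1\rangle$.
\end{itemize}
Cards have length at most $M=O(N)$, over an alphabet $\Gamma\supseteq K$ of size $O(N)$. The \emph{record} $\rec_\rho(d)$ is the concatenation of the two cards of the nodes owned by $d$. Observe that the $next$-edges form a path through all names, in the order of the leaves.

A word is a \emph{well-formed record for $d$} if it has this layout and satisfies the constraints that are visible in the word itself:
\begin{itemize}
\item $\langle d,0\rangle$ has $\fst=\lst=d$, and carries a cell with address in $\{d\}\cup K\setminus\{\nul\}$.
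\item $\langle d,1\rangle$ is either $\top$, with an initial atom on its child, or an inner node. In the latter case it forms an admissible triple with its children, and inherits $\fst$ from the left child and $\lst$ from the right child. In both cases the right child has $\fst=d$.
\item The entries of the children give $\langle d,1\rangle$ as their parent, on the correct sides. Every parent given in an entry has second component $1$.
\item The remaining facts are those that the definition of cards derives from these entries.
\end{itemize}

\begin{lemma}\label{records}
Let $C$ be a finite non-empty set of names, with a well-formed record for each. These are the records of a tight skeleton if and only if they mention only names of $C$ and satisfy (C2) and (C3). The records determine the skeleton.
\end{lemma}

For a set $X$ of names of the heap, let $\partial_\rho X$ consist of the names that occur both in some $\rec_\rho(d)$ with $d\in X$ and in some $\rec_\rho(d')$ with $d'\notin X$.

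\begin{lemma}\label{boundary}
If $X$ is a symmetric difference of at most $c$ footprints of a tight skeleton $\rho$, then $|\partial_\rho X|\le2Mc$.
\end{lemma}

Now let $\rho_1,\dots,\rho_k$, with $k\le3$, be tight skeletons of the same heap, each of $\varphi$ or of $\psi$. The ledger $L(\rho_1,\dots,\rho_k)$ has the tree of $\rho_1$, without $\top$. Its leaf named $d$ has head $d$ and facts $\rec_{\rho_1}(d),\dots,\rec_{\rho_k}(d)$, where each skeleton uses its own copy of the key and edge symbols. Its inner node $u=\langle d,1\rangle$ has head $d$ and the two equations of $\rho_1$ for $child_0(u)$ and $child_1(u)$.

\begin{lemma}\label{joint}
Prescribe the formula of each $\rho_i$, and require the skeletons of $\varphi$ to be standard. The ledgers $L(\rho_1,\dots,\rho_k)$ are then exactly the consistent ledgers that pass a suitable local test. If $\sk(\rho_1,\rho_i)\le c$ for all $i$, their interfaces have size at most $6Mc+M$.
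\end{lemma}

Fix $W=O(cN)$, larger than $|\Gamma|$, than $6Mc+M+1$, and than the labels used in this subsection and the next. Since $\sk(\sigma,\sigma)\le1$, Lemmas~\ref{aut} and~\ref{joint} give a deterministic automaton $\mathcal A$ for the codes of all $L(\sigma)$, with $\sigma$ a standard skeleton of $\varphi$. It accepts exactly $a_n$ trees with $n$ leaves.

\subsection{Choosing One Parse of the Consequent}

Let $\sigma$ be a standard skeleton of $\varphi$. By Lemma~\ref{pool}(2), its heap satisfies $\psi$ if and only if it has a tight skeleton $\tau$ of $\psi$. Every skeleton comes from a parse, so the bound on the skew applies, and $L(\tau,\sigma)$ has width at most $W$. Hence the codes of all the ledgers $L(\tau,\sigma)$ are recognized by a deterministic automaton $\mathcal B_0$.

If $\psi$ is unambiguous, then $\tau$ is unique, and $\mathcal B_0$ accepts $b_n$ trees with $n$ leaves. Otherwise we select one $\tau$ for each $\sigma$, as follows.

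Order the names as the leaves of $\sigma$, put the symbols of $\Gamma$ before them in a fixed order, and compare records lexicographically. Write $\tau'<_\sigma\tau$ if $\rec_{\tau'}(d)$ is smaller than $\rec_\tau(d)$ for the first name $d$ at which they differ. This is a strict total order on the finitely many tight skeletons of $\psi$ for the given heap, and it commutes with renamings.

\begin{lemma}\label{least}
There is a local test such that $L(\tau,\sigma)$ has a consistent extension of width at most $W$ passing it if and only if some $\tau'$ satisfies $\tau'<_\sigma\tau$.
\end{lemma}

Apply Lemma~\ref{aut}(2) to this test, determinize and complement the automaton, and take its product with $\mathcal B_0$. The resulting deterministic automaton $\mathcal B$ accepts the code of $L(\tau,\sigma)$ exactly when $\tau$ is $<_\sigma$-least. This choice commutes with renamings, so $\mathcal B$ accepts exactly $b_n$ trees with $n$ leaves.

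\subsection{Comparing the Counts}

The last step is standard \cite{SS,Cle}. We include a proof for completeness.

\begin{lemma}\label{count}
Suppose that two deterministic tree automata accept $a_n$ and $b_n$ trees with $n$ leaves, where $b_n\le a_n$ for all $n$. Whether $a_n=b_n$ for all $n$ can be decided in space polynomial in their sizes.
\end{lemma}

For each store, we can now check (\ref{crit}). The empty heap satisfies a formula exactly when its nullary atom is nullable, and the counts are compared by Lemma~\ref{count}. The automata $\mathcal A$ and $\mathcal B_0$ are built in time $2^{\poly(cN)}$, and $\mathcal B$ in time $2^{2^{\poly(cN)}}$. This proves the main theorem.

\begin{theorem}\label{main}
Let $\varphi$ be any formula, $\psi$ an established formula, and $c$ a bound, given in unary, on the skew of $\varphi\models\psi$. Validity of $\varphi\models\psi$ is decidable in 2EXPSPACE. If $\psi$ is also unambiguous, it is decidable in EXPSPACE.
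\end{theorem}

By Lemmas~\ref{conn} and~\ref{det}, one may take $c=3N$ in the following cases.

\begin{corollary}\label{cor}
Let $\varphi$ be connected and $\psi$ established. If $\psi$ is unambiguous, and in particular if it is deterministic, then $\varphi\models\psi$ is decidable in EXPSPACE. If $\psi$ is connected, the entailment is decidable as well.
\end{corollary}
The last sentence recovers the theorem of \cite{IRS}. It also shows that the problem of Theorem~\ref{main} is 2EXPTIME-hard, by \cite{EIPhard}.

\section{Limits of Decidability}

One might hope to replace unambiguity by finite ambiguity in Corollary~\ref{cor}, or to omit one of the other hypotheses. None of this is possible.

\begin{theorem}\label{undec}
Validity of $\varphi\models\psi$ is undecidable in each of the following cases:
\begin{enumerate}
\item $\varphi\in\btw$, and $\psi$ is established and has at most two parses per state;
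\item $\varphi\in\btw$, and $\psi$ is unambiguous;
\item $\varphi$ and $\psi$ are both established and unambiguous.
\end{enumerate}
\end{theorem}
Cases 1 and 3 refine the encodings of context-free grammars in \cite{AGHKO,IRV,EIPsafe}. They also show that Theorem~\ref{main} needs both halves of the definition of skew. In case 1 the skew towards the parses of $\varphi$ is at most $3N$, and in case 3 the skew between parses of $\psi$ is at most $1$.

\section{Conclusions and Future Work}

Progress and connectivity can be replaced by a bound on the skew. The resulting decidable class contains $\btw$, as well as all entailments from connected antecedents to unambiguous established consequents, including consequents that MSO cannot define.

Two limitations remain. First, we have not determined the exact complexity: the general problem lies between 2EXPTIME and 2EXPSPACE. The extra cost comes from Lemma~\ref{count}, and no polynomial-time algorithm is known even for the related universality problem of unambiguous word grammars \cite{Cle,BCNSW}. Second, outside the syntactic cases of Corollary~\ref{cor}, the bound on the skew is a promise that the algorithm does not verify. We do not know whether it is enough to promise that some bound exists.

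\appendix
\section{Tree Automata for Ledgers}

This appendix proves Lemma~\ref{aut}.

\subsubsection{Encoding.}
List the interface $I(p)$ of a node $p$ in order of first occurrence in its subtree, read in preorder. If $p$ has children $p_0,p_1$, let
\[w(p)=I(p)\ \#\ label(p)\ \#\ I(p_0)\ \#\ I(p_1).\]
For a leaf, omit the last two lists. The letter at $p$ is $w(p)$ up to renaming, so there are $2^{\poly(W)}$ letters. Every code satisfies the following conditions, which a deterministic automaton can check:
\begin{enumerate}
\item The lists have no repetitions, $I(\mathit{root})$ is empty, and a parent and its child agree on the length of the child's list.
\item The names of $I(p)$ all occur in the rest of $w(p)$, and their first occurrences there come in the order of $I(p)$.
\item Each name of $I(p_i)$ occurs in $I(p)$, in $label(p)$ or in $I(p_{1-i})$.
\end{enumerate}
Conversely, decode any tree that satisfies these conditions from the top down. At $p$, use the list supplied by the parent for $I(p)$, and globally fresh names for the other names of $w(p)$. By 2 and induction from the leaves, the names of $I(p)$ occur in the subtree of $p$, in the right order. By 3 and induction from the root, they also occur outside it. Every other name of the subtree was created inside it and occurs nowhere else. So the tree is the code of the decoded ledger.

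Decoding the code of a ledger returns that ledger up to renaming, because a name of $w(p)$ that is not in $I(p)$ occurs only in the subtree of $p$. Hence the encoding is injective.

\subsubsection{Consistency.}
The state at $p$ stores the following, where names of $I(p)$ are given by their positions:
\begin{itemize}
\item the word $I(p)\,\#\,label(p)$, up to renaming;
\item which names of $I(p)$ are heads of leaves in the subtree;
\item for each key that has no name or has its name in $I(p)$, the right-hand side it receives in the subtree, if any, with names outside $I(p)$ replaced by $\star$;
\item for each $g$, the pairs of names of $I(p)$ joined by a $g$-path in the subtree.
\end{itemize}
A state takes $\poly(W)$ bits. A name of a subtree that is not in its interface occurs nowhere else. Therefore the letter at $p$ and the states of its children determine the state at $p$, and also the joint equality pattern of the three labels, which decides $\theta$.

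The automaton rejects if $\theta$ fails, if a name is the head of two leaves, or if a name of $w(p)$ outside $I(p)$ is the head of no leaf in the subtree. It also rejects if the edges of the label and the paths of the children close a cycle, or if a key receives two different right-hand sides. Here a right-hand side that contains $\star$ differs from every right-hand side coming from outside its subtree. These checks are exactly $\theta$ and (C1)--(C3), which proves item~1.

\subsubsection{Extensions.}
On the code of a consistent ledger $L$, the automaton guesses the code of a ledger $L'$ of the same shape and runs the automaton of item~1 on it. For each node $p$ it also guesses an injection of the positions of $I(p)$ into those of the interface $I'(p)$ in $L'$. It checks that $w(p)$ is a renaming of the word obtained from $w'(p)$ by selecting the guessed positions and keeping an initial part of the label.

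If $L'$ extends $L$, then $I(p)\subseteq I'(p)$, so suitable guesses exist. Conversely, the local renamings of an accepting run agree on interfaces. They thus define one map from the names of $L$ to those of $L'$, which sends each label to an initial part of the corresponding label. It sends the head of each leaf to the head of the same leaf, so it is injective by (C1). Hence a renaming of $L'$ extends $L$. \qed

\section{Missing Proofs}

\pf{Lemma~\ref{tight}}
Let $\ell\notin K$ be the value of a variable. The class of this variable is not loose and contains no pointer variable, so it contains an allocated variable. This gives (T1). Only one allocated variable has value $\ell$, so all variables with value $\ell$ form a single class.

Each equality in this class joins two variables of one node, or a parameter of a node to a variable of its parent. A chain of such equalities that leaves the subtree of $p$ passes through a parameter of $p$. This gives (T2). \qed

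\pf{Lemma~\ref{conn}}
Let $X$ be the footprint of a node $p$ of $\tau$. Let $Z$ consist of $img(s)$, the values of the top-level variables of $\tau$, and the locations in the atom of $p$. Then $|Z|\le2N$. By Lemma~\ref{tight}, any location that occurs both in a cell with address in $X$ and in a cell with address outside $X$ belongs to $Z$.

For a non-root rule node $q$ of $\rho$, let $a(q)$ be the address of its cell. For a cell node $q$ that is a child of the root, let $a(q)$ be its address. Mark a child $q$ of the root if $a(q)\in X$. Mark a deeper rule node $q$, with parent $q'$, if exactly one of $a(q)$ and $a(q')$ is in $X$.

In the second case $a(q)$ occurs in the cells of both $q$ and $q'$, so $a(q)\in Z$. Thus at most $N+2N$ nodes are marked. The branch ending in $q$ contains an odd number of marked nodes exactly when $a(q)\in X$. Hence $X$ is the symmetric difference of the footprints of the marked nodes. \qed

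\pf{Lemma~\ref{det}}
Fix a state, a predicate and values for its inputs. Consider two unfolding trees of this predicate, with assignments that satisfy their constraints, take these input values, and produce only cells of the heap. We show that they coincide, by induction on the size of the first.

The guards of both root rules hold, so the rules are equal. We go through the atoms in order, maintaining that known variables have equal values in both trees. At a points-to atom the address is known, and the heap determines the fields. At a predicate atom the inputs are known, and the induction hypothesis identifies the two subtrees and hence the other arguments. At the end all variables are known. Applying this to the top-level rule proves the lemma. \qed

\pf{Lemma~\ref{pool}}
(1) Take a parse by $\varphi$ of a state that violates $\psi$. The variables of a loose class occupy a connected set of nodes, and each node has at most $N$ variables. Colour the loose classes greedily, by increasing depth of their topmost node, so that classes meeting a common node get different colours. An earlier class that meets the current one also meets its topmost node, so $N$ colours suffice. As colours we use locations that occur neither in the parse nor in $K_0$.

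Call a loose class \emph{visible} if it contains a variable of a cell node. There are two cases.
\begin{itemize}
\item At most $N$ loose classes are visible. Keep their values, and give each other loose class its colour as its value. The heap does not change.
\item More than $N$ are visible. Give $N+1$ of them distinct further fresh locations, and all other loose classes their colours. The new heap has at least $N+1$ dangling locations outside $K_0$. By Lemma~\ref{tight}, in a model of $\psi$ every such location is the value of a top-level variable, and there are at most $N$ of those. So the new state violates $\psi$.
\end{itemize}
In both cases addresses and equalities are preserved. So are disequalities: each relates terms of a single rule, and a changed value differs from those of all other classes at that node and from all of $K_0$.

We obtain a parse of a countermodel whose loose classes take at most $2N+1$ values. Apply a permutation that fixes $K_0$ pointwise, sends those of these values that are outside $K_0$ into $K_1$, and sends all remaining locations of the parse outside $K_0$ into $D$. By Lemma~\ref{tight}, the result is standard.

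(2) Take any parse by $\psi$. At most $N$ values of top-level variables lie neither in $K_0$ nor in the heap. Move them into $K_2$ by a permutation that fixes $K_0$ and the locations of the heap. A top-level value $\ell\notin K$ now occurs in the heap and is not dangling, so it satisfies (T1). It occurs in the atom of every non-root rule node, so it satisfies (T2), which is trivial at the root and at leaves. For all other locations apply Lemma~\ref{tight}, with the top-level values added to $K$. \qed

\pf{Lemma~\ref{skel}}
In a parse, a discarded node with a non-empty footprint has exactly one child with a non-empty footprint. Its other child, if any, has a nullable atom. So the conditions are necessary.

Conversely, insert into the tree the chains that witness $\leadsto^*$ and the derivations that witness nullability. They add no cell nodes, so we obtain a parse with the given skeleton.

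The relations are invariant under renaming, and their definitions involve $O(N)$ locations at a time. They can therefore be computed as least fixed points over $2^{\poly(N)}$ equality patterns. \qed

\pf{Lemma~\ref{records}}
We first show that (T2) holds if and only if no name is introduced by two nodes.

Suppose that $u\ne u'$ both introduce $d$, with $u'$ outside the subtree of $u$. Then $d$ occurs in a child of $u$, not in $u$, and in a child of $u'$. The latter child is not $u$, so it lies outside the subtree of $u$. This contradicts (T2).

Conversely, for every occurrence of $d$ in an atom, the lowest ancestor whose atom lacks $d$ introduces it. Suppose that $d$ is absent from the atom of $p$. For an occurrence inside the subtree of $p$ this ancestor is inside, and for an occurrence outside it is outside. So a violation of (T2) yields two nodes that introduce $d$.

The records of a tight skeleton mention only names of its cells, by (T1). They satisfy (C2), by the equivalence just shown and because the name of a cell with address in $K$ occurs in no atom. They clearly satisfy (C3).

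Now suppose that well-formed records satisfy the three conditions. Every pair in $C\times\{0,1\}$ has a card. If the card of $u$ lists $v$ as a child, then (C2) for $node(v)$ shows that $v$ is not of type $\top$, and that its own card has the same entry, with parent $u$. If the card of $v$ gives $u$ as its parent on side $i$, then (C2) for $child_i(u)$ shows that the card of $u$ lists $v$ on that side.

The $down$-edges are acyclic, so following parents always ends in a card of type $\top$. There is only one such card, by (C2) for $top$. Hence the cards form a binary tree below $\top$, whose leaves are the pairs $\langle d,0\rangle$. By induction from the leaves, the recorded values of $\fst$ and $\lst$ are correct, and therefore so are the pairs denoting the nodes.

Addresses in $D$ are distinct because they are the names of their leaves. Addresses in $K$ are distinct by (C2) for $at_k$. By Lemma~\ref{skel}, the tree is a skeleton. It satisfies (T2), by (C2) for $intro$. Finally, a name $d$ that occurs in an atom is introduced by some node. The leaf $\langle d,0\rangle$ then cannot state $intro(d)=\bot$, so its address is $d$. This is (T1). \qed

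\pf{Lemma~\ref{boundary}}
Two names separated by $X\triangle Y$ are separated by $X$ or by $Y$. Hence $\partial_\rho(X\triangle Y)\subseteq\partial_\rho X\cup\partial_\rho Y$, and it suffices to treat the footprint $X$ of one node $p$.

The nodes owned by $X$ are those of the subtree of $p$ and one further node, $q=\langle\fst(p),1\rangle$. We show that every $d\in\partial_\rho X$ occurs in the card of $p$ or of $q$. Otherwise $d$ occurs in the card of a node strictly below $p$, and also in the card of a node outside the subtree of $p$.

Suppose that $d\in X$. Outside cards contain entries only of $p$ and of outside nodes. Apart from atoms, such entries mention only names outside $X$ and names in the card of $p$. So $d$ occurs in the atom of an outside node. By (T1) it is the address of its own leaf, which lies inside. By (T2) it occurs in the atom of $p$, a contradiction.

Suppose that $d\notin X$. Apart from atoms, cards strictly below $p$ mention only names in $X$. So $d$ occurs in an atom inside the subtree, and is the address of a leaf outside it. Again (T2) gives a contradiction. \qed

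\pf{Lemma~\ref{joint}}
At a leaf with head $d$, the test requires $k$ well-formed records for $d$, all showing the same cell, and it requires those of $\varphi$ to avoid $K_2$ in their atoms. Read a ledger node with head $d$ as $\langle d,0\rangle$ if it is a leaf, and as $\langle d,1\rangle$ otherwise. At an inner node $u$, the test requires exactly the two equations stating that $child_0(u)$ and $child_1(u)$ are its children in the ledger.

Every $L(\rho_1,\dots,\rho_k)$ is consistent and passes this test. Conversely, by Lemma~\ref{records}, the leaves of a consistent ledger that passes it describe tight skeletons $\rho_1,\dots,\rho_k$ of one heap. By (C2), the children of each inner node of the ledger are its children in $\rho_1$. So the tree of the ledger is the subtree of some node of $\rho_1$. It contains all the leaves, so it is all of $\rho_1$.

For the width, let $p$ have footprint $X$, and let $q=\langle\fst(p),1\rangle$ in $\rho_1$. The label of an inner node uses only names from its card. Names inside the subtree of $p$ therefore occur in records of $X$. Names outside it occur in records of the complement of $X$, or in the card of $q$. So the interface of $p$ is contained in $\bigcup_i\partial_{\rho_i}X$ together with the names of that card. Lemma~\ref{boundary} gives the bound. \qed

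\pf{Lemma~\ref{least}}
The test is that of Lemma~\ref{joint} for $L(\tau,\sigma,\tau')$, with additional facts at the leaves. Every leaf carries an equation $pivot=e$. At the leaf with head $d$, the test further requires the following, where added edges use the $next$ symbol of $\sigma$.
\begin{itemize}
\item If $d\ne e$ and the records of $\tau$ and $\tau'$ differ, the leaf carries the edge $e\to_{next}d$.
\item If $d=e$, the two records differ. If their first difference is between a name $a$ in $\rec_{\tau'}(e)$ and a name $b$ in $\rec_\tau(e)$, the leaf carries the edge $a\to_{next}b$. Otherwise their order does not depend on $\sigma$, and $\rec_{\tau'}(e)$ must be the smaller.
\end{itemize}
By (C2) and (C1), all leaves agree on $e$, and $e$ is the name of a cell. The $next$-edges of $\sigma$ form a path through all names, so (C3) holds exactly when every added edge points forwards along it. A consistent extension passing the test thus says that the records of $\tau$ and $\tau'$ agree before $e$, and that the record of $\tau'$ is smaller at $e$. This means $\tau'<_\sigma\tau$.

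Conversely, every $\tau'<_\sigma\tau$ yields such an extension. We have $\sk(\tau,\tau')\le c$ and $\sk(\tau,\sigma)\le c$, and the additional facts add at most the name $e$ to an interface. By Lemma~\ref{joint}, the width is at most $W$. \qed

\pf{Lemma~\ref{count}}
Let $Q$ be the disjoint union of the two state sets, let $m\ge1$ bound the total number of transitions, and put $z=1/(8m^2)$. For $q\in Q$, let $\alpha_q$ be the number of leaf transitions into $q$, and define
\[F_q(y)=\alpha_qz+\sum y_{q_0}y_{q_1},\]
where the sum ranges over the transitions that lead from a letter and two states $q_0,q_1$ to $q$.

On the box $[0,1/(4m)]^Q$ we have $0\le F_q\le mz+m/(16m^2)\le1/(4m)$. Moreover, $F$ is Lipschitz there for the maximum norm, with constant $2m/(4m)=1/2$. So it has a unique fixed point $y^*$ in the box, the limit of the iterates $F^k(0)$.

By determinism, $F^k(0)_q$ is the sum of $z^{\mathit{leaves}(t)}$ over the trees $t$ of height less than $k$ that evaluate to $q$. Summing $y^*_q$ over the accepting states of each automaton therefore gives $\sum_na_nz^n$ and $\sum_nb_nz^n$, respectively. As $b_n\le a_n$, the sequences differ exactly when the first sum is greater than the second.

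This holds if and only if there exists $y$ in the box with $y=F(y)$ whose first sum exceeds its second. That is an existential sentence over the reals of polynomial size, and such sentences are decidable in PSPACE \cite{Can}. \qed

\pf{Theorem~\ref{undec}}
We use the following standard facts \cite{HU}. Disjointness of two deterministic context-free languages $L_1,L_2\subseteq\Sigma^+$, with $\Sigma=\{0,1\}$, is undecidable. For each such language $L$, and for its complement $\overline L$ in $\Sigma^+$, one can compute an unambiguous grammar without empty productions.

For a letter $a$, let $a(x,y)$ stand for $x\mapsto(y,\nil^a)$, where $\nil^a$ is $a$ copies of $\nil$. Translate each production $A\to X_1\cdots X_k$ into the rule
\[A(x_0,x_k)::=\exists x_1,\dots,x_{k-1}.\ X_1(x_0,x_1)*\dots*X_k(x_{k-1},x_k).\]
If $S$ is the start symbol of the grammar for $L$, write $[L](x)$ for $S(x,\nil)$. Every predicate allocates its first parameter, so the definitions are established. The models of $[L](u)$ are the lists from $s(u)$ to $\nul$ that spell a word of $L$. Their parses correspond to the derivation trees of that word, so $[L](u)$ is unambiguous. With the grammar $S\to a\mid aS$, the formula $[\Sigma^+](u)$ is in $\btw$.

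Each of the following entailments is valid exactly when $L_1\cap L_2=\emptyset$.

(1) Take $\varphi\equiv[\Sigma^+](u)$ and $\psi\equiv U(u)$, where $U(x)::=[\overline{L_1}](x)\mid[\overline{L_2}](x)$. Each of the two rules of $U$ contributes at most one parse.

(2) Take $\varphi\equiv lad(u,v)$, with the following $\btw$ rules for $a\in\Sigma$:
\[\begin{array}{rcl}
lad(x,x')&::=&x\mapsto(\nil,x',\nil^a)*low_a(x',\nil)\\
&\mid&\exists y,y'.\ x\mapsto(y,x',\nil^a)*low_a(x',y')*lad(y,y')\\
low_a(x',y')&::=&x'\mapsto(y',\nil^a)
\end{array}\]
Its models are ladders whose two rails spell the same word, and every word of $\Sigma^+$ arises. Define $[L]'$ like $[L]$, but translating a letter $a$ as $x\mapsto(y,r,\nil^a)$, with a new existential variable $r$. Take $\psi\equiv V(u,v)$, where
\[V(x,x')::=[\overline{L_1}]'(x)*[\Sigma^+](x')\ \mid\ [L_1]'(x)*[\overline{L_2}](x').\]
A state determines the lists starting at $s(u)$ and $s(v)$, their words, and the values of all the variables $r$. The first word determines the rule of $V$. So $\psi$ is unambiguous. A ladder violates $\psi$ exactly when its word lies in $L_1\cap L_2$.

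(3) Take $\varphi\equiv[L_1](u)$ and $\psi\equiv[\overline{L_2}](u)$. \qed

\end{document}
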